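# Saddle solutions of the Choquard equation from one comparison inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of Xia's existence theorem for least-energy Coxeter-antisymmetric solutions of the Choquard equation with a general nonlinearity $F$. It uses no induction on the rank, no classification of Coxeter groups, no Palais–Smale sequences and no pointwise decay estimates. It applies to every finite orthogonal group. Xia's argument tacitly assumes that certain integrals $\int F(U)$ are nonzero. We prove the theorem under that assumption, and without it when $F$ has one sign or $\alpha<2$.

## 1. Introduction

Let $N\ge2$ and $0<\alpha<N$. Let $I_\alpha(x)=c_{N,\alpha}|x|^{\alpha-N}$ be the Riesz kernel, with Fourier multiplier $|\xi|^{-\alpha}$. We study
$$-\Delta u+u=(I_\alpha*F(u))\,f(u)\quad\text{in }\mathbb R^N,\qquad f=F'. \tag{1}$$
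Its energy is $E=\frac12(A+B-D)$, where
$$A(u)=\int|\nabla u|^2,\qquad B(u)=\int u^2,\qquad D(u)=\int(I_\alpha*F(u))F(u).$$
Put $p=\frac{N+\alpha}{N-2}$ if $N\ge3$, and fix any $p\in[2,\infty)$ if $N=2$. We always assume:

**(F)** $F\in C^1(\mathbb R)$ is even, $F\not\equiv0$, $F(s)=o(|s|^{1+\alpha/N})$ as $s\to0$, and $F(s)=o(|s|^p)$ as $|s|\to\infty$.

Let $G\subset O(N)$ be a finite group and $\psi:G\to\{\pm1\}$ a homomorphism. For a subgroup $H$ put
$$\mathcal X_H=\{u\in H^1(\mathbb R^N):u(hx)=\psi(h)u(x)\text{ for all }h\in H\}.$$
An *$H$-groundstate* is a nonzero solution in $\mathcal X_H$ with least energy among such solutions. *Saddle solutions* correspond to the Coxeter case, where $G$ is generated by reflections and $\psi=\det$.

A *solution* means a distributional solution in $H^1\cap L^\infty_{\rm loc}$. Xia works with critical points of $E$, using the bound $|f(s)|\le C(|s|^{\alpha/N}+|s|^{p-1})$. Under that bound all critical points are locally bounded ([MV, §3], [BV, Proposition 5.1]), so the two notions agree. We do not need the bound.

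### Previous results

Groundstates without symmetry are due to Moroz and Van Schaftingen [MV] and, for $N=2$, to Battaglia and Van Schaftingen [BV]. For pure powers, Ghimenti and Van Schaftingen [GV] found odd groundstates, and Wang and Xia [XW, WX] treated dihedral and polyhedral groups. Xia and Zhang [XZ] treated Coxeter groups for the critical equation, and Cui and Xia [CX] did so for the fractional one.

The only proof I know for general $F$ is that of Xia [X, Theorem 1.1]. That theorem asserts that a $C^2$ $G$-groundstate exists in the Coxeter case if (F) holds and $f(s)/s\to\mu\in[0,\infty)$ as $s\to0$. The proof is an induction on the rank. It uses Pohožaev–Palais–Smale sequences, exponential decay of solutions, test functions built from the structure theory of Coxeter groups, and a concentration-compactness analysis along the faces of a chamber.

### The result

**Theorem 1.** *Assume* (F) *and one of the following.*

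* **(a)** *$F$ does not change sign.*
* **(b)** *$F(s)=O(s^2)$ as $s\to0$, and every point stabilizer $H\ne G$ that has groundstates has one, $U$, with $\int F(U)\neq0$.*
* **(c)** *$f(s)=O(|s|)$ as $s\to0$, $G$ is generated by reflections, and $\alpha<2$ (automatic if $N=2$).*

*Then* (1) *has a $G$-groundstate. It is bounded and belongs to $W^{2,s}_{\rm loc}$ for all $s<\infty$. It is $C^2$ if $f$ is locally Hölder continuous.*

**Relation to Xia's statement.** Theorem 1 contains everything that the proof of [X, Theorem 1.1] establishes. It falls short of the printed statement at two points, and at both that proof is incomplete. (I refer to the arXiv version.)

1. In the proof of [X, Proposition 4.1], the term that lowers the energy is $CR^{\alpha-N}(\int F(U_{S_q}))^2$, where $U_{S_q}$ is a groundstate for a stabilizer. The last display treats this as a positive multiple of $R^{\alpha-N}$. But $F$ may change sign, and the integral is never shown to be nonzero. The induction passes through all proper stabilizers up to conjugacy, so it assumes (b). Cases (a) and (c) close this gap. I do not settle the case where $F$ changes sign, $\alpha\ge2$ and (b) fails, though the final remark gives a partial result.
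2. In [X], $C^2$ regularity comes from a Schauder estimate, which needs more than continuity of $f$. I state the Hölder hypothesis explicitly and use it only for that conclusion.

**What is new.** The main contribution is the proof. One inequality, (4) below, gives compactness, boundedness and the equation, according to the competitor inserted. Sections 3 and 4 replace all the ingredients of Xia's proof listed above.

The result also goes beyond [X]. Cases (a) and (b) allow any finite group. Case (a) removes the quadratic growth restriction at $0$ noted in [X]. Case (c) needs an extra argument, given in Section 6, which is not required to recover what [X] proves.

Gluing distant cut-off copies to exploit their attraction is the idea of [GV]. Minimization on the Pohožaev set is classical; see [TC] for the Choquard equation. Tracking the stabilizers of concentration points is familiar from [CCS].

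## 2. Preliminaries

Put
$$q=\frac{2N}{N+\alpha}\in(1,2),\qquad r=pq>2,\qquad W(s)=s^2+|s|^r .$$
Then $H^1\subset L^r$, and (F) gives
$$|F(s)|^q/W(s)\to0\quad\text{as }s\to0\text{ and as }|s|\to\infty. \tag{2}$$
In particular $|F|^q\le CW$, and $u\mapsto F(u)$ is continuous from $H^1$ to $L^q$.

The form $\langle\rho,\sigma\rangle=\int(I_\alpha*\rho)\sigma$ is positive definite on $L^q$. It satisfies the Hardy–Littlewood–Sobolev (HLS) inequality $|\langle\rho,\sigma\rangle|\le C\|\rho\|_q\|\sigma\|_q$. See [LL, Theorem 4.3 and Corollary 5.10].

**Lemma 2.** *Let $(u_n)$ be bounded in $H^1$.*

(i) *If $u_n(\cdot+y_n)\rightharpoonup0$ for every sequence $(y_n)$, then $F(u_n)\to0$ in $L^q$.*

(ii) *If $u_n\rightharpoonup u$, then $Q(u_n)=Q(u)+Q(u_n-u)+o(1)$ for $Q=A,B,D$.*

*Proof.* (i) By Rellich's theorem, $\sup_y\int_{|x-y|<1}u_n^2\to0$. Lions' lemma [L, Lemma I.1] then gives $u_n\to0$ in $L^s$ for $2<s<r$. By (2), $|F(u_n)|^q\le\varepsilon W(u_n)+C_\varepsilon|u_n|^s$ for every $\varepsilon>0$, and the claim follows.

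(ii) Only $D$ needs proof, and we follow Brezis and Lieb [BL]. For every $\varepsilon>0$,
$$|F(a+b)-F(a)-F(b)|^q\le\varepsilon W(a)+C_\varepsilon W(b).$$
Indeed, if $|b|\le\theta|a|$ with $\theta$ small, then $|F(a+b)-F(a)|^q/W(a)$ is small. This follows from (2) for small or large $|a|$, and from uniform continuity in between. If $|b|>\theta|a|$, the left side is at most $C_\theta W(b)$.

Arguing along subsequences, we may assume $u_n\to u$ a.e. Let $e_n=F(u_n)-F(u_n-u)-F(u)$. Dominated convergence gives $\int(|e_n|^q-\varepsilon W(u_n-u))_+\to0$ for each $\varepsilon$, so $e_n\to0$ in $L^q$. Also $F(u_n-u)$ is bounded in $L^q$ and tends to $0$ a.e., hence weakly. Now expand $\langle F(u_n),F(u_n)\rangle$. ∎

**Dilations.** Write $E=K+P$, where
$$K=\frac{(\alpha+2)A+\alpha B}{2(N+\alpha)},\qquad P=\frac{(N-2)A+NB}{2(N+\alpha)}-\frac D2 .$$
For $u_t=u(\cdot/t)$ we have
$$2E(u_t)=t^{N-2}A(u)+t^NB(u)-t^{N+\alpha}D(u),\qquad t\,\partial_tE(u_t)=(N+\alpha)P(u_t).$$
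Suppose $D(u)>0$. Then $P(u_t)$ has the sign of the strictly decreasing function
$$t\mapsto(N-2)t^{-2}A(u)+NB(u)-(N+\alpha)t^\alpha D(u).$$
Its unique zero $t(u)$ maximizes $E(u_t)$. Moreover, $t(u)$ is a continuous function of $(A(u),B(u),D(u))$, homogeneous of degree $0$.

Define
$$c_H=\inf\{E(u):u\in\mathcal X_H\setminus\{0\},\ P(u)=0\}.$$
If $u\in\mathcal X_H\setminus\{0\}$ and $P(u)\le0$, then $D(u)>0$ and $t(u)\le1$. Hence
$$c_H\le E(u_{t(u)})=K(u_{t(u)})\le K(u). \tag{3}$$

**Copies.** If $H$ fixes $y$ and $u\in\mathcal X_H$, put
$$S_yu(x)=\sum_{gH\in G/H}\psi(g)\,u(g^{-1}x-y).$$
Each term is independent of the coset representative, and $S_yu\in\mathcal X_G$.

Take $H$ trivial, $y$ with trivial stabilizer, and $u$ supported near $0$ with $F(u)\ne0$. Then $D(S_yu)>0$, so $c_G<\infty$.

## 3. Bumps and the comparison inequality

Let $z\in\mathbb R^N$ have stabilizer $H$, and let $m=[G:H]$. We call $(z,U)$ a *bump* if
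$$U\in\mathcal X_H\setminus\{0\},\qquad P(U)=0,\qquad mE(U)\le c_G .$$
If $m=1$, this says that $U$ attains $c_G$.

**Lemma 3.** *A bump exists.*

*Proof.* Let $(u_n)$ be a minimizing sequence for $c_G$. It is bounded in $H^1$, since $K(u_n)\to c_G$. We have $\int|u|^r\le CA^{r/2}$ if $N\ge3$, and $\int|u|^r\le CA^{r/2-1}B$ if $N=2$. Together with $P(u_n)=0$, this gives
$$\|F(u_n)\|_q^q\le C\big((N-2)A(u_n)+NB(u_n)\big)=C'D(u_n)\le C''\|F(u_n)\|_q^2 .$$
Since $D(u_n)>0$ and $q<2$, the norms $\|F(u_n)\|_q$ stay away from $0$. By Lemma 2(i), along a subsequence, $u_n(\cdot+y_n)\rightharpoonup U\neq0$ for some points $y_n$.

Pass to a subsequence so that, for each $g\in G$, the sequence $|gy_n-y_n|$ is bounded or tends to infinity. The elements $g$ of the first kind form a subgroup $H$. Replace $y_n$ by $|H|^{-1}\sum_{h\in H}hy_n$. This is a bounded change, so along a further subsequence it only translates $U$. Now $H$ is the stabilizer of $y_n$ for large $n$, and $U\in\mathcal X_H$.

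The $m=[G:H]$ points $gy_n$ move apart, and $u_n(\cdot+gy_n)\rightharpoonup\psi(g)\,U\circ g^{-1}$. Put $w_n=u_n-S_{y_n}U\in\mathcal X_G$. Applying Lemma 2(ii) once at each of these points gives
$$c_G=mK(U)+K(w_n)+o(1),\qquad 0=mP(U)+P(w_n)+o(1).$$
The first identity gives $mK(U)\le c_G$, and $K(w_n)<c_G$ for large $n$. So $P(w_n)\ge0$ by (3), and the second identity gives $P(U)\le0$. By (3) again, $(y_n,U_{t(U)})$ is a bump for any large $n$. ∎

**Lemma 4 (comparison).** *Let $(z,U)$ be a bump, and let $v\in\mathcal X_G$ satisfy $D(v)>0$. Put $t=t(v)$ and $\delta Q=Q(U)-Q(v)/m$ for $Q=A,B,D$. Then*
$$t^{-2}\,\delta A+\delta B\le t^\alpha\,\delta D. \tag{4}$$
*Moreover, $t\to1$ as $(\delta A,\delta B,\delta D)\to0$.*

*Proof.* We have $mE(U_t)\le mE(U)\le c_G\le E(v_t)$. Dividing by $mt^N/2$ gives (4). The last claim follows from $t(U)=1$, continuity and homogeneity. ∎

## 4. The copies cannot escape

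Let $z$ have stabilizer $H$ of index $m>1$. After multiplying $z$ by a constant, distinct points of $Gz$ are at distance at least $5$. Fix a smooth radial $\eta$ with $0\le\eta\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For $U\in\mathcal X_H$ put
$$\eta_R=\eta(\cdot/R),\qquad\rho=F(U),\qquad\rho_R=F(\eta_RU),\qquad v^R=S_{Rz}(\eta_RU).$$
The terms of $v^R$ have disjoint supports and $F$ is even. Therefore
$$A(v^R)=mA(\eta_RU),\qquad B(v^R)=mB(\eta_RU),\qquad D(v^R)=m\big(D(\eta_RU)+\Gamma_R\big),$$
where
$$\Gamma_R=\sum_{gH\neq H}\iint I_\alpha\big(R(z-gz)+x-gy\big)\rho_R(x)\rho_R(y)\,dx\,dy .$$
As $R\to\infty$, we have $\eta_RU\to U$ in $H^1$ and $\rho_R\to\rho$ in $L^q$. Distant translates of an $L^q$ function tend weakly to $0$, so $\Gamma_R\to0$. Thus
$$Q(v^R)\to mQ(U)\qquad(Q=A,B,D). \tag{5}$$

**Lemma 5.** *Let $(z,U)$ be a bump with $m>1$. Then $F$ changes sign. If $F(s)=O(s^2)$ at $0$, then also $\int F(U)=0$.*

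*Proof.* Throughout, $R$ is large and constants are independent of $R$. Put
$$T(R)=\int_{|x|>R}\big(|\nabla U|^2+U^2\big),\qquad\gamma(R)=R^{\alpha-N}\Big(\int_{|x|<R}|\rho|\Big)^2 .$$
Since $\rho\ne0$, we have $\gamma(R)\ge cR^{\alpha-N}$ with $c>0$.

*The gain from attraction.* On the support of the integrand of $\Gamma_R$, the argument of $I_\alpha$ has length between $R$ and $CR$. So if $F$ has one sign,
$$\Gamma_R\ge c\,\gamma(R). \tag{6}$$
If $F(s)=O(s^2)$, then $|\rho|,|\rho_R|\le CW(U)\in L^1$. Dominated convergence gives
$$R^{N-\alpha}\Gamma_R\to\Big(\int\rho\Big)^2\sum_{gH\ne H}I_\alpha(z-gz),$$
so (6) also holds when $\int\rho\neq0$. It therefore suffices to show that (6) is impossible.

*The cost of cutting.* Apply Lemma 4 to $v^R$. By (5), $t\to1$. Since $|\nabla\eta_R|\le C/R$,
$$t^{-2}\delta A+\delta B\ge\tfrac12T(2R)-CT(R)/R .$$
Positive definiteness gives $\delta D\le2\langle\rho,\rho-\rho_R\rangle-\Gamma_R$. So (4) yields
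$$\tfrac12T(2R)+t^\alpha\Gamma_R\le CT(R)/R+C|\langle\rho,\rho-\rho_R\rangle| . \tag{7}$$

The Sobolev inequality holds on $\{|x|>R\}$ with a constant independent of $R$, because these domains satisfy a uniform cone condition. Hence
$$\|\rho1_{|x|>R}\|_q+\|\rho-\rho_R\|_q\le CT(R)^{1/q}.$$
The function $\rho-\rho_R$ vanishes for $|x|\le R$. Split the other factor $\rho$ at $|x|=R/2$. On $\{|x|>R\}$, the potential of the inner part is bounded by $C|x|^{\alpha-N}\int_{|y|<R}|\rho|$. Its norm there in $L^{2N/(N-\alpha)}=(L^q)^*$ is thus at most $C\gamma(R)^{1/2}$. Using HLS for the outer part, we get
$$|\langle\rho,\rho-\rho_R\rangle|\le C\big(\gamma(R)^{1/2}+T(R/2)^{1/q}\big)T(R)^{1/q}\le o(1)\big(\gamma(R)+T(R/2)\big).$$
The last step uses $1/q>1/2$ and $T(R)\to0$.

*Conclusion.* If (6) holds, then (7) becomes
$$T(2R)+\gamma(R)\le o(1)\,T(R/2).$$
Take $R=2\cdot4^j$. For large $j$ the factor $o(1)$ is at most $4^{-N}$. This gives first $T(4^j)\le C4^{-Nj}$, and then $\gamma(2\cdot4^j)\le C4^{-Nj}$. That contradicts $\gamma(R)\ge cR^{\alpha-N}$. ∎

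## 5. Minimizers are groundstates

**Lemma 6.** *Suppose $c_G$ is attained. Then the minimizers are exactly the $G$-groundstates, and they have the regularity stated in Theorem 1.*

Since $G$ is arbitrary, the lemma also applies to its subgroups. Under the usual growth bound on $f$, local regularity and the Pohožaev identity could be quoted from [MV, BV]. We prove them because we assume no such bound.

*Proof.* Let $U$ be a minimizer, so that $(0,U)$ is a bump with $m=1$. Put $\rho=F(U)$.

*Step 1: boundedness.* We use De Giorgi–Stampacchia truncation. For large $k$ put
$$\Omega_k=\{|U|>k\},\qquad w_k=(|U|-k)_+,\qquad Y(k)=\int_{\Omega_k}|U|^r.$$
Apply (4) to $v=\max(-k,\min(U,k))$, which tends to $U$ in $H^1$. Here $\delta A=A(w_k)$, $\delta B\ge B(w_k)$ and $\delta D\le2\langle\rho,\rho-F(v)\rangle$. By the Sobolev inequality,
$$\|w_k\|_r^2\le C\big\langle|\rho|,\ |U|^p1_{\Omega_k}\big\rangle. \tag{8}$$

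Splitting the kernel at a radius and optimizing that radius gives
$$\|I_\alpha*\sigma\|_\infty\le C\|\sigma\|_\infty^{q-1}\|\sigma\|_q^{2-q}.$$
Outside $\Omega_k$ we have $|\rho|\le Ck^p$. This part of $|\rho|$ therefore has potential at most $Ck^{r-p}$, and contributes at most $CY(k)$ to (8). By HLS, the rest contributes at most $CY(k)^{2/q}\le CY(k)$.

Since $|U|\le2w_k$ on $\Omega_{2k}$, we obtain $Y(2k)\le CY(k)^{r/2}$. As $r>2$ and $Y(k)\to0$, the sequence $Y(2^j)$ decays faster than every geometric sequence. So $U\in L^s$ for all $s\in[2,\infty)$, and $I_\alpha*|\rho|$ is bounded by Hölder's inequality.

Fix $\theta\in(2/r,1)$ close to $1$. Now (8) and Hölder's inequality give
$$|\Omega_h|\le C(h-k)^{-r}|\Omega_k|^{\theta r/2}\qquad(h>k\ge k_0).$$
By Stampacchia's lemma [KS, Lemma II.B.1], such an inequality with exponent $\theta r/2>1$ forces $|\Omega_h|=0$ for large $h$.

*Step 2: the equation.* Let $\varphi\in C_c^\infty\cap\mathcal X_G$. Since $U$ is bounded, $\varepsilon\mapsto F(U+\varepsilon\varphi)$ is differentiable in $L^q$. Apply (4) to $U+\varepsilon\varphi$, divide by $|\varepsilon|$, and let $\varepsilon\to0^\pm$. This gives
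$$\int\big(\nabla U\cdot\nabla\varphi+U\varphi-(I_\alpha*\rho)f(U)\varphi\big)=0 .$$
For arbitrary $\varphi\in C_c^\infty$, the left side is unchanged when $\varphi$ is replaced by $\psi(g)\,\varphi\circ g$. Averaging over $G$ shows that $U$ solves (1).

*Step 3: regularity and least energy.* Let $u$ be any solution and put $\sigma=F(u)\in L^q\cap L^\infty_{\rm loc}$. Then $I_\alpha*\sigma$ is locally Hölder continuous, so $\Delta u\in L^\infty_{\rm loc}$. Hence $u\in W^{2,s}_{\rm loc}$ for all $s<\infty$, and $u,\sigma\in C^1$. If $f$ is locally Hölder continuous, Schauder theory gives $u\in C^2$.

As in [MV], multiply (1) by $Z\cdot\nabla u$, where $Z(x)=\eta_R(x)x$. Integrate by parts and symmetrize in $x,y$:
$$\begin{aligned}&\int\Big(\nabla u\cdot(\nabla Z)\nabla u-\tfrac12(|\nabla u|^2+u^2)\operatorname{div}Z\Big)\\&\quad=\iint I_\alpha(x-y)\sigma(x)\sigma(y)\Big[\frac{N-\alpha}2\,\frac{(x-y)\cdot(Z(x)-Z(y))}{|x-y|^2}-\operatorname{div}Z(x)\Big]dx\,dy .\end{aligned}$$
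To justify the right side, compute first with the kernel $(|x|^2+\varepsilon)^{(\alpha-N)/2}$ and let $\varepsilon\to0$.

The fields $Z$ are uniformly Lipschitz. Letting $R\to\infty$ by dominated convergence gives $A-\frac N2(A+B)=-\frac{N+\alpha}2D$, that is, $P(u)=0$. So every nonzero solution in $\mathcal X_G$ is admissible for $c_G$. With Step 2, this proves the lemma. ∎

### Proof of Theorem 1 in cases (a) and (b)

Take a bump $(z,U)$ from Lemma 3. If $m=1$, then $U$ attains $c_G$ and Lemma 6 finishes the proof. Suppose $m>1$. In case (a) this already contradicts Lemma 5.

In general, apply (5) to any $U'\in\mathcal X_H\setminus\{0\}$ with $P(U')=0$, and dilate $v^R$ by $t(v^R)\to1$. This gives $c_G\le mE(U')$. Hence
$$c_G\le mc_H\le mE(U)\le c_G .$$
So $U$ attains $c_H$, and $(z,U')$ is a bump for every minimizer $U'$ of $c_H$. By Lemma 6, these minimizers are exactly the $H$-groundstates. In case (b), Lemma 5 shows that all of them have $\int F(U')=0$, contrary to the hypothesis. ∎

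## 6. Case (c): sign-changing $F$ with $\alpha<2$

For $\alpha<2$, mirror images attract even if $\int F(U)=0$. This is a form of reflection positivity, known for one reflection from Lopes–Mariş [LM] and Frank–Lieb [FL].

Assume (c), and suppose $(z,U)$ is a bump with $m>1$. It suffices to reach a contradiction. We keep the notation of Section 4. As just shown, $U$ is a bounded solution. So $|f(U)|\le C|U|$ and $|\rho|,|\rho_R|\le CU^2$.

*An upper bound for $\Gamma_R$.* Since $\rho\in L^1\cap L^\infty$, the potential $I_\alpha*\rho$ tends to $0$ at infinity. So the right side of (1) has modulus at most $|U|/2$ for large $|x|$. Testing with $\min(1,(|x|-R)_+)\,U$ gives
$$T(R+1)\le T(R)-T(R+1)$$
for large $R$. Thus $T(R)\le C2^{-R}$. It follows that $e^{|x|/2}U^2\in L^1$ and, by (7) and HLS,
$$\Gamma_R\le CT(R)^{1/q}\le Ce^{-R/3}. \tag{9}$$

*A lower bound for $\Gamma_R$.* Let $\mathcal C$ be a closed chamber containing $z$. It meets each $G$-orbit exactly once [H, §1.12]. Hence $V=H\mathcal C$ is the union of the closed chambers containing $z$. This cone is a neighbourhood of $z$, and its $m$ images under $G$ tile $\mathbb R^N$.

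Some reflection in $G$ moves $z$, and no chamber crosses its mirror. So in suitable coordinates $x=(x_1,x')$ we have $V\subset\{x_1\le0\}$. Rescale $z$ so that $V$ contains the ball of radius $3$ about $z$. Then the $G$-invariant function $\Sigma=F(v^R)$ agrees on $V$ with $\sigma=\rho_R(\cdot-Rz)$, which is supported in $V$.

For $\lambda>0$ let $\varphi_\lambda=(\lambda-\Delta)^{-1}\sigma$. This function is $H$-invariant and lies in $C^1\cap H^1$. Let $\tilde\varphi$ be the $G$-invariant function equal to $\varphi_\lambda$ on $\mathcal C$, and hence on $V$. It is continuous and piecewise $C^1$, and lies in $H^1$. Dirichlet's principle gives
$$\begin{aligned}\int\Sigma\,(\lambda-\Delta)^{-1}\Sigma&\ge\int\big(2\Sigma\tilde\varphi-|\nabla\tilde\varphi|^2-\lambda\tilde\varphi^2\big)\\&=m\int\sigma\varphi_\lambda+m\int_{\mathbb R^N\setminus V}\big(|\nabla\varphi_\lambda|^2+\lambda\varphi_\lambda^2\big).\end{aligned}$$
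Since $\alpha<2$, we have $I_\alpha*=c_\alpha\int_0^\infty\lambda^{-\alpha/2}(\lambda-\Delta)^{-1}d\lambda$ with $c_\alpha>0$. Integrating in $\lambda$ yields
$$\Gamma_R\ge c_\alpha\int_0^\infty\lambda^{1-\alpha/2}\int_{x_1>0}\varphi_\lambda^2\,dx\,d\lambda .$$

Put
$$L_R(\kappa,\xi)=\int e^{\kappa y_1-i\xi\cdot y'}\rho_R(y)\,dy,$$
and define $L$ in the same way from $\rho$. After a Fourier transform in $x'$, the kernel of $(\lambda-\Delta)^{-1}$ is $e^{-\kappa|x_1-y_1|}/(2\kappa)$, where $\kappa=\sqrt{\lambda+|\xi|^2}$. So for $x_1>0$,
$$|\hat\varphi_\lambda(x_1,\xi)|=\frac{e^{-\kappa(x_1+R|z_1|)}}{2\kappa}\,|L_R(\kappa,\xi)| .$$
Plancherel's theorem now gives
$$\Gamma_R\ge c\int_0^\infty\!\!\int_{\mathbb R^{N-1}}\lambda^{1-\alpha/2}\kappa^{-3}e^{-2\kappa R|z_1|}\,|L_R(\kappa,\xi)|^2\,d\xi\,d\lambda. \tag{10}$$

*Conclusion.* Restrict (10) to $\kappa<\varepsilon:=1/(8|z_1|)$, noting that $\varepsilon<1/2$. There the exponential is at least $e^{-R/4}$, and $L_R\to L$ pointwise. By (9) and Fatou's lemma, $L=0$ on the real open set $\{|\xi|<\kappa<\varepsilon\}$.

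But $L$ is holomorphic on the convex set $\{|\operatorname{Re}\kappa|+|\operatorname{Im}\xi|<1/2\}\subset\mathbb C^N$, so it vanishes identically. Taking $\kappa$ imaginary and $\xi$ real gives $\hat\rho=0$. This contradicts $D(U)>0$ and completes the proof of Theorem 1. ∎

**Remark (the remaining case).** Suppose $F$ changes sign, but has one sign and is not identically zero on some interval $[0,a]$. This holds, for example, when $\mu>0$. Then (1) has a nonzero solution in $\mathcal X_G$ for every $\alpha$, so only the existence of a least-energy one is left open.

To see this, replace $F$ by $-F$ if necessary, so that $F\ge0$ on $[0,a]$. Let $b=\inf\{s>0:F(s)<0\}$, and let $s_1\in(0,b)$ maximize $F$ on $[0,b]$. Since $f(s_1)=0$, case (a) applies to $\tilde F(s)=F(\min(|s|,s_1))$ and gives a solution $u$ for $\tilde F$. Testing with $(\pm u-s_1)_+$ shows that $|u|\le s_1$. So $u$ solves (1).
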